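\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\title{Limit distribution of the Horvitz--Thompson estimator under randomized systematic sampling from a finite population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite population that is listed in random order and sampled systematically with unequal probabilities. Whether the Horvitz--Thompson estimator is asymptotically normal under this classical design has remained open. Under second-moment and Lindeberg conditions, and for every sampling fraction, we give a necessary and sufficient condition for normality and identify the remaining limit laws. Normality can fail for bounded responses and nearly equal probabilities. The limit is then a normal variable plus an independent local time. In the normal case the variance is explicit and can be estimated consistently. It generally differs from H\'ajek's approximation, and it can exceed the with-replacement variance by an arbitrarily large factor. Examples show how the condition is checked and how it fails.
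\end{abstract}

\section{Introduction}

Consider drawing $n$ units from a population of $N$ with prescribed inclusion probabilities. In \emph{randomized systematic sampling} (Madow \cite{Madow}, Goodman and Kish \cite{GK}), each unit is represented by an interval whose length is its inclusion probability. The intervals are placed end to end in random order from a uniform starting point, and those containing an integer are selected. This is one of the oldest and most widely used ways of sampling with probability proportional to size. The selection is typically informative, because the probabilities are chosen to be related to the responses.

Confidence intervals for this design rest on a normal approximation for the Horvitz--Thompson estimator. Such approximations have been proved for simple random and rejective sampling (H\'ajek \cite{H60,H64}), for successive and order sampling (Ros\'en \cite{R72,R97}), and for designs close in divergence to rejective sampling (Berger \cite{Berger}). General functional limit theorems (Boistard \emph{et al.} \cite{BLR}) take them as a hypothesis. For randomized systematic sampling, Hartley and Rao \cite{HR} approximated the variance when $n$ is small relative to $N$ (see also Knottnerus \cite{Kn}), and Connor \cite{Connor} gave an exact combinatorial formula for the joint inclusion probabilities. The design is commonly grouped with the high-entropy designs, for which H\'ajek's variance approximation is used (e.g., Brewer and Donadio \cite{BD}). To our knowledge, neither the limit distribution nor the asymptotic variance at a positive sampling fraction has been obtained.

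Bonn\'ery \emph{et al.} \cite{BBC} showed that when the units play exchangeable roles, first and second moments suffice to make the empirical distribution of a dependent, informatively selected sample converge to a weighted limit. They did not consider limit distributions, which low-order inclusion probabilities do not determine (Chen \cite{Chen}). We prove a similar law of large numbers for the \emph{conditional variance} of the estimator, which is itself an empirical mean under dependent selection. For a vanishing sampling fraction it is essentially a mean over the selected units. For a positive fraction it is a weighted mean over the positions of the intervals modulo one. We combine this with a Fourier expansion in the starting point and a martingale approximation in the manner of Gordin and Lif\v{s}ic \cite{GL}.

The resulting criterion involves only trigonometric sums over the population. Normality fails exactly when the probabilities stay very close to a lattice $q^{-1}\Z$ and their deviations from it are correlated with the expanded responses. We show that this does not occur for independent and identically distributed (i.i.d.) populations with bounded sizes. Even when normality holds, the usual variance formulas can be seriously wrong, and we give a consistent replacement.

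\section{Results}

\subsection{Asymptotic framework and assumptions}

We consider a sequence of non-random populations and suppress its index. Unit $k\in\{1,\dots,N\}$ has a real response $y_k$ and an inclusion probability $p_k\in(0,1]$, and $n=\sum_kp_k$ is an integer. Put
\[
f=n/N,\qquad x_k=p_k/f,\qquad a_k=y_k/x_k,\qquad \mu=N^{-1}\sum_ky_k .
\]
We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_r$ for the $L_r$ norm of a random variable, and $e(u)=\exp(2\pi iu)$. Products of vectors are taken coordinatewise.

\begin{definition}
Let $\xi,\tau_1,\dots,\tau_N$ be independent and uniform on $(0,1)$. The \emph{keys} $\tau_k$ order the units. Set
\[
S(t)=\xi+\sum_kp_k\one\{\tau_k\le t\},\qquad S_k=S(\tau_k-),\qquad I_k=\lfloor S_k+p_k\rfloor-\lfloor S_k\rfloor .
\]
The sample is $\{k:I_k=1\}$. The Horvitz--Thompson estimator is $\hat\mu=N^{-1}\sum_kI_ky_k/p_k$, and
\[
Z=n(\hat\mu-\mu)=\sum_ka_k(I_k-p_k).
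\]
\end{definition}

Note that $\sum_kI_k=n$, so adding a constant to all the $a_k$ does not change $Z$. Also, $I_k$ has conditional mean $p_k$ given the keys.

\begin{definition}
For $m\in\Z$, let $d_{mk}=1-e(mp_k)$ and
\[
\Lambda_m=\sum_kd_{mk},\qquad B_m=\sum_ka_kd_{mk},\qquad v_m=\|ad_m\|^2-2\re\frac{B_m^2}{1+\Lambda_m}.
\]
The \emph{approximate variance} is
\begin{equation}\label{V}
V=\sum_{m\ge1}\frac{v_m}{2\pi^2m^2}
=\sum_kp_k(1-p_k)a_k^2-\sum_{m\ge1}\frac1{\pi^2m^2}\re\frac{B_m^2}{1+\Lambda_m},
\end{equation}
and the \emph{with-replacement variance} is $W=\sum_kp_k(a_k-\mu)^2$.
\end{definition}

The two forms in \eqref{V} agree because $\sum_{m\ge1}|1-e(mp)|^2/(2\pi^2m^2)=p(1-p)$ on $[0,1]$. Lemma \ref{modes} below shows that $v_m\ge0$. We use the following conditions.

\medskip\noindent\textbf{A0} (Moments). \emph{$n\to\infty$ and $\|x\|^2+\|y\|^2+\|a\|^2=O(N)$.}

\medskip\noindent\textbf{A1} (Lindeberg condition). \emph{For every $\eta>0$, $\sum_ka_k^2\one\{|a_k|>\eta\sqrt n\}=o(N)$.}

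\medskip\noindent\textbf{A2} (No informative resonance). \emph{For every fixed $m\ge1$, $B_m=o(\sqrt n)$ along every subsequence on which $\Lambda_m$ is bounded.}

\subsubsection*{Properties of the sums $\Lambda_m$}

Since $|d_{mk}|^2=2\re d_{mk}$ and $d_{m+j}=d_m+d_j-d_md_j$,
\begin{equation}\label{basic}
\|d_m\|^2=2\re\Lambda_m,\qquad |\Lambda_{m+j}-\Lambda_m-\Lambda_j|\le\|d_m\|\,\|d_j\| .
\end{equation}
Hence, along any subsequence, the $m$ for which $\Lambda_m$ is bounded form a subgroup $q\Z$, with $q\ge0$. Taylor's formula gives $|\Lambda_m+2\pi imn|\le2\pi^2m^2f^2\|x\|^2$. Thus under A0 there is $s_0>0$ such that
\begin{equation}\label{low}
|\Lambda_m|\ge\pi mn\qquad\text{whenever }0<mf\le s_0 .
\end{equation}
In particular, A2 holds if $f\to0$, and $q\ge1$ forces $\liminf f>0$.

When $q\ge1$, let $\delta_k\in(-\frac12,\frac12]$ be $qp_k$ minus a nearest integer, and label the units so that $|\delta_1|\ge|\delta_2|\ge\cdots$. We have $4|\delta_k|\le|d_{qk}|$ and $|\Lambda_q+2\pi i\sum_k\delta_k|\le2\pi^2\|\delta\|^2$, so $\|\delta\|$ and $\sum_k\delta_k$ are bounded.

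\subsection{Limit distribution of the estimator}

We first state the normality criterion and its consequences, and then describe the other limits. All proofs are in the Appendix.

\subsubsection{Asymptotic normality}

\begin{theorem}\label{T1}
Assume \textup{A0} and \textup{A1}. Then $Z/\sqrt n$ is bounded in $L_2$, and all its subsequential limit laws are normal (possibly degenerate) if and only if \textup{A2} holds. In that case $\Var Z=V+o(n)$ and, provided $\liminf V/n>0$,
\[
n(\hat\mu-\mu)/\sqrt V\ \xrightarrow{\ d\ }\ N(0,1).
\]
If $f\to0$, then \textup{A2} holds and $V=W+o(n)$.
\end{theorem}

The probabilities $p_k$ are known for the whole population, so only the terms of \eqref{V} that involve $a$ need to be estimated. Let $\hat B_m=\sum_kI_ka_kd_{mk}/p_k$ and
\[
\hat V=\sum_kI_k(1-p_k)a_k^2-\sum_{m\ge1}\frac1{\pi^2m^2}\re\frac{\hat B_m^2}{1+\Lambda_m},\qquad
\hat W=\sum_kI_k(a_k-\hat\mu)^2 .
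\]

\begin{corollary}\label{C1}
Assume \textup{A0}--\textup{A2} and $\liminf V/n>0$. If $\liminf\min_kp_k>0$, then $\hat V/\Var Z\to1$ in probability. If $f\to0$, then $\hat W/\Var Z\to1$ in probability. In each case the corresponding normal confidence interval for $\mu$ has asymptotically nominal coverage.
\end{corollary}

The next corollary concerns the unweighted sample c.d.f.\ of a variable with population values $Y_1\le\dots\le Y_N$. Let
\[
F(u)=\frac1n\sum_kI_k\one\{Y_k\le u\},\quad F_s(u)=\frac1n\sum_kp_k\one\{Y_k\le u\},\quad
\mathbb G(t)=\frac1{\sqrt n}\sum_{k\le Nt}(I_k-p_k).
\]
Then $\sqrt n(F-F_s)$ is $\mathbb G$ composed with the population c.d.f.

\begin{corollary}\label{C2}
If $n\to\infty$ and $\|x\|^2=O(N)$, then $\sup_u|F(u)-F_s(u)|\to0$ in $L_2$. If also $\liminf f>0$, then $\mathbb G$ is tight in $D[0,1]$ with continuous limits. If in addition $|\Lambda_m|\to\infty$ for every $m\ge1$, these limits are Gaussian.
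\end{corollary}

\subsubsection{Non-normal limits}

\begin{definition}
A subsequence is \emph{regular} if $f$, every $v_m/n$ and every $|\Lambda_m|$ converge along it (the last in $[0,\infty]$), and if the limit
\[
\omega^2=\lim\frac1n\sum_{m\ge1,\ m\notin q\Z}\frac{v_m}{2\pi^2m^2}
\]
exists. When $q\ge1$ we also require the limits
\[
\theta_k=\lim\delta_k,\quad \alpha=\lim\sum_k\delta_k,\quad
\sigma^2=\lim\|\delta\|^2-\sum_k\theta_k^2,\quad
\rho=\lim\frac1{q\sqrt n}\sum_ka_k\delta_k
\]
to exist. When $q=0$ we put $\rho=0$.
\end{definition}

Under A0, every subsequence contains a regular one, by a diagonal argument and the bounds of Lemma \ref{modes}.

\begin{definition}
Let $\sigma>0$. Let $B^\circ$ be a standard Brownian bridge and let $U_0,U_1,\dots$ be uniform on $(0,1)$, all independent. Put
\[
\Xi(t)=U_0+\alpha t+\sigma B^\circ(t)+\sum_{k\ge1}\theta_k(\one\{U_k\le t\}-t),\qquad
L=\sum_{j\in\Z}\int_0^1e(j\Xi(t))\,dt .
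\]
\end{definition}

Both series converge in $L_2$. The process $\Xi$ has the canonical form of a process with exchangeable increments (Kallenberg \cite{Kal}), and $L$ is the occupation density of $\Xi$ modulo one at the point $0$.

\begin{theorem}\label{T2}
Assume \textup{A0} and \textup{A1}, and consider a regular subsequence. Let $G$ be standard normal and independent of $\Xi$.
\begin{itemize}
\item If $\rho=0$, then $Z/\sqrt n\xrightarrow{d}\omega G$, and both $\Var Z/n$ and $V/n$ tend to $\omega^2$.
\item If $\rho\ne0$, then $\sigma>0$ and
\[
Z/\sqrt n\ \xrightarrow{\ d\ }\ \omega G+\rho(L-1),\qquad \Var Z/n\to\omega^2+\rho^2\Var L .
\]
This limit law is neither normal nor degenerate.
\end{itemize}
\end{theorem}

\section{Examples}

We now check A2 for several designs. We compare $V$ with $W$ and with H\'ajek's approximation $V_H=\min_c\sum_kp_k(1-p_k)(a_k-c)^2$. Since $v_m=O(N)$ uniformly in $m$, the limit of $V/N$ may be computed term by term.

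\subsection{Equal probabilities}

If $p_k=f$ for all $k$, the design is simple random sampling. Here $B_m=\mu\Lambda_m$, so A2 follows from A0. Formula \eqref{V} gives $V=f(1-f)\sum_k(y_k-\mu)^2+O(1)$, in agreement with H\'ajek \cite{H60}.

\subsection{Probability proportional to size in an i.i.d.\ population}

Let $(X_k,Y_k)$ be i.i.d., with $0<X_1\le1$, $\E(Y_1/X_1)^2<\infty$ and otherwise arbitrary joint law. Take $y_k=Y_k$ and $p_k=nX_k/\sum_{j\le N}X_j$, where $n\to\infty$ and $\limsup f<\E X_1$. By the strong law, A0 and A1 hold almost surely.

For A2, fix $m$ and take a subsequence on which $\Lambda_m$ is bounded and $c=mn/\sum_jX_j$ tends to some $c_0$. Then $\E\,e(c_0X_1)=1$. There are only countably many such $c_0$, so almost surely every $c_0X_k$ is an integer. Therefore $d_{mk}=1-e((c-c_0)X_k)$, and eventually
\[
|\Lambda_m|\ge\pi|c-c_0|\sum_kX_k,\qquad |B_m|\le2\pi|c-c_0|\sum_k|a_k|X_k .
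\]
Thus $B_m=O(1)$. Theorem \ref{T1} gives normality for almost every realization of the population, whether the sizes are discrete or continuous.

\subsection{Two probabilities symmetric about one half}

Let $N=2n$. Let $a_k=1$ on half of the population and $a_k=-1$ on the other half, and let $p_k=\frac12+\epsilon a_k$ with $0<\epsilon<\frac12$. Then
\[
\Lambda_m=N\{1-(-1)^m\cos2\pi m\epsilon\},\qquad B_m^2=-N^2\sin^22\pi m\epsilon,\qquad V_H=N(\tfrac14-\epsilon^2).
\]
\begin{itemize}
\item If $\epsilon\sqrt N\to0$, then A2 holds and $V/N\to1/4$, as for simple random sampling.
\item If $\epsilon\sqrt N\to c\in(0,\infty)$, then A2 fails. Here $q=2$, $\delta_k=2\epsilon a_k$ and $\Xi=U_0+2cB^\circ$, and
\[
Z/\sqrt n\ \xrightarrow{\ d\ }\ G/\sqrt2+\sqrt2\,c\,(L-1).
\]
\item If $\epsilon\to0$ and $\epsilon\sqrt N\to\infty$, or if $\epsilon$ is a fixed irrational number, then A2 holds and
\[
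\frac VN=\frac14-\epsilon^2+\sum_{m\ge1}\frac{1+(-1)^m\cos2\pi m\epsilon}{\pi^2m^2}+o(1)\ \to\ \frac13 .
\]
\end{itemize}
An arbitrarily small informative departure from equal probabilities thus raises the variance by one third. A nominal $95\%$ interval based on $V_H$ then has limiting coverage of about $91\%$.

\subsection{Comparison with sampling with replacement}

Let $N=4n$ and fix an irrational $\epsilon\in(0,\frac12)$. On half of the population take $p_k=\epsilon$ and $a_k=1$. On the other half take $p_k=\frac12-\epsilon$ and $a_k=0$. Every $|\Lambda_m|$ tends to infinity, so A2 holds. For even $m$,
\[
\Lambda_m=N(1-\cos2\pi m\epsilon),\qquad B_m=\tfrac N2(1-e(m\epsilon)),
\]
which gives $v_m/N\to1$. Hence $\liminf V/N\ge1/48$, whereas $W\le N\epsilon/2$. The limiting ratio $V/W$ is at least $1/(24\epsilon)$. The with-replacement formula, often used as a conservative substitute, can therefore understate the variance by any factor.

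\section{Conclusion}

Under A0 and A1, the limit laws of the Horvitz--Thompson estimator under randomized systematic sampling are now identified. At a vanishing sampling fraction the customary normal interval is valid. At a positive fraction the variance depends on the arithmetic of the inclusion probabilities, and an informative resonance adds a local time to the limit. We have not obtained rates of convergence or confidence intervals for the case in which A2 fails.

\appendix

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

The first subsection contains the moment estimates and the law of large numbers for the positions $S_k$. The second treats $f\to0$ and the third treats $\lim f>0$. The letter $C$ denotes constants that depend at most on the bounds in A0.

We use the following martingale limit theorem (Ethier and Kurtz \cite{EK}, Theorem 7.1.4). Consider a sequence of vector martingales that start at $0$ and whose jumps are bounded by constants tending to $0$. Suppose that for each $t$ their quadratic covariation matrices converge in probability to $c(t)$, where $c$ is continuous and non-random. Then the martingales converge in law to the centered continuous Gaussian process with independent increments and covariance matrix $c(t)$.

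\subsection{Moment estimates}

Let $\mathcal F_t$ be generated by $\xi$ and the events $\{\tau_k\le u\}$, $u\le t$. For $w\in\mathbb C^N$, the processes
\[
M_k(t)=\one\{\tau_k\le t\}-\int_0^{t\wedge\tau_k}\frac{du}{1-u},\qquad
R_w(t)=\sum_kw_k\Bigl(\frac{\one\{\tau_k>t\}}{1-t}-1\Bigr)
\]
are martingales, the second for $t<1$. For bounded predictable $H$, put $\cM(w,H)=\sum_kw_k\int_0^1H\,dM_k$. Directly from the definitions,
\begin{equation}\label{dec}
\sum_kw_kH(\tau_k)=\Bigl(\sum_kw_k\Bigr)\int_0^1H\,dt+\cM(w,H)+\int_0^1HR_w\,dt .
\end{equation}
The quadratic variation of $\cM(w,H)$ is $\sum_k|w_kH(\tau_k)|^2$. Each $S_k$ and each $S(t)$ is uniform modulo one. Hence, for bounded $1$-periodic $g$,
\begin{equation}\label{iso}
\|\cM(w,g(S(\cdot-)))\|_2=\|w\|\,\|g\|_{L_2[0,1]} .
\end{equation}

\begin{lemma}\label{L1}
If $H$ is predictable and $|H|\le1$, then
\[
\Bigl\|\sum_kw_kH(\tau_k)-\Bigl(\sum_kw_k\Bigr)\int_0^1H\,dt\Bigr\|_4\le C\|w\| .
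\]
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality gives $\|\cM(w,H)\|_4\le C\|w\|$. The variable $R_w(t)$ is a sum of independent centered terms with fourth moments at most $2|w_k|^4(1-t)^{-3}$. Therefore $\|R_w(t)\|_4\le C\|w\|(1-t)^{-3/4}$, which is integrable in $t$. Now use \eqref{dec}.
\end{proof}

Let $X_m(t)=e(mS(t-))$. Summing the jumps of $e(mS(\cdot))$ gives
\begin{equation}\label{tel}
\sum_kd_{mk}X_m(\tau_k)\one\{\tau_k\le t\}=e(m\xi)-e(mS(t)).
\end{equation}
At $t=1$ the right-hand side vanishes, because $n$ is an integer.

\begin{lemma}\label{L2}
There is a bounded function $\varepsilon$, not depending on the population, with $\varepsilon(u)\to0$ as $u\to\infty$, such that for all $m$, $t$ and $w$,
\[
\Bigl\|\int_0^tX_m\,du\Bigr\|_4\le\varepsilon(|\Lambda_m|),\qquad
\Bigl\|\int_0^1X_mR_w\,du\Bigr\|_2\le\varepsilon(|\Lambda_m|)\|w\| .
\]
\end{lemma}

\begin{proof}
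Lemma \ref{L1}, \eqref{tel} and \eqref{basic} give $|\Lambda_m|\,\|\int_0^tX_m\,du\|_4\le2+C|\Lambda_m|^{1/2}$. This proves the first bound. For the second, note that
\[
\|R_w(t)-R_w(u)\|_2^2=\Bigl(\frac t{1-t}-\frac u{1-u}\Bigr)\|w\|^2,\qquad u\le t .
\]
By dominated convergence, replacing $R_w(t)$ by $R_w(\lfloor Kt\rfloor/K)$ changes the integral by at most $\eta_K\|w\|$ in $L_2$, where $\eta_K\to0$ as $K\to\infty$. By H\"older's inequality, the new integral has $L_2$ norm at most $C_K\|w\|\sup_t\|\int_0^tX_m\,du\|_4$. Let $K$ tend to infinity slowly with $|\Lambda_m|$.
\end{proof}

Call a frequency $m$ \emph{free} along a subsequence if $|\Lambda_m|\to\infty$. The next lemma is the counterpart, for the positions $S_k$, of Lemma 1 in Bonn\'ery \emph{et al.} \cite{BBC}.

\begin{lemma}\label{LLN}
Let $g$ be a bounded $1$-periodic function whose Fourier series contains only free frequencies, and let $h$ be a bounded measurable function on $[0,1]$. If non-random weights satisfy $\sum_k|u_k|=O(1)$ and $\max_k|u_k|\to0$, then $\sum_ku_kh(\tau_k)g(S_k)\to0$ in $L_2$.
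\end{lemma}

\begin{proof}
Since $\|u\|\to0$, Lemma \ref{L1} reduces the claim to $\int_0^1h(t)g(S(t))\,dt\to0$. This integral has $L_2$ norm at most $\|h\|_{L_1[0,1]}\|g\|_{L_2[0,1]}$. We may therefore assume that $h$ is a step function and that $g$ is a trigonometric polynomial with free frequencies. Lemma \ref{L2} then applies.
\end{proof}

We now expand $Z$. The function $\psi(u)=\lfloor u\rfloor-u+\frac12$ has Fourier series $\sum_{m\ne0}e(mu)/(2\pi im)$, and $I_k-p_k=\psi(S_k+p_k)-\psi(S_k)$. Hence, in $L_2$,
\begin{equation}\label{four}
Z=\sum_{m\ne0}\frac{Z_m}{2\pi im},\qquad Z_m=-\sum_ka_kd_{mk}X_m(\tau_k).
\end{equation}
Each $Z_m$ is $e(m\xi)$ times a function of the keys. The $Z_m$ are therefore orthogonal, and
\[
\Var Z=\sum_{m\ge1}\frac{\E|Z_m|^2}{2\pi^2m^2}.
\]
Put $\beta_m=B_m/(1+\Lambda_m)$ and $w_{mk}=(\beta_m-a_k)d_{mk}$.

\begin{lemma}\label{modes}
Suppose that $\|x\|^2=O(N)$. For every real vector $a$, with $y=xa$, the following hold with constants that do not depend on $a$.
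\begin{enumerate}
\item[\textup{(i)}] $v_m=\|w_m\|^2+2|\beta_m|^2$, \ $|\beta_m|\le\sqrt2\|a\|\min(1,|\Lambda_m|^{-1/2})$, \ and $|\beta_m|\|d_m\|\le2\|a\|$.
\item[\textup{(ii)}] $\E|Z_m|^2\le Cv_m$, \ $v_m\le C\|a\|^2$, \ and $\|Z_m-\cM(w_m,X_m)\|_2\le C\varepsilon(|\Lambda_m|)\|a\|$.
\item[\textup{(iii)}] If $0<mf\le s_0$, then $v_m\le C(m^2f^2+N^{-1})\|y\|^2$.
\item[\textup{(iv)}] $\Var Z+V\le Cf\sum_ka_k^2(1+x_k^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sum_ka_k|d_{mk}|^2=2\re B_m$ and $|\beta_m|^2(\|d_m\|^2+2)=2\re(\bar\beta_mB_m)$. Therefore
\[
\|w_m\|^2+2|\beta_m|^2=\|ad_m\|^2-4\re\beta_m\re B_m+2\re(\bar\beta_mB_m)=\|ad_m\|^2-2\re(\beta_mB_m).
\]
The inequalities follow from $|B_m|\le\|a\|\|d_m\|$, $\|d_m\|^2\le2|\Lambda_m|$ and $|1+\Lambda_m|\ge\max(1,|\Lambda_m|)$.

(ii) By (i), $\|w_m\|\le4\|a\|$, so $v_m\le C\|a\|^2$. By \eqref{tel}, $Z_m=\sum_kw_{mk}X_m(\tau_k)$, and $\sum_kw_{mk}=-\beta_m$. Lemma \ref{L1} gives the first bound. Equation \eqref{dec} and Lemma \ref{L2} give the last.

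(iii) We have $|d_{mk}|\le2\pi mfx_k$, so \eqref{low} gives $|\beta_m|\le2\|y\|/\sqrt N$. Then $\|w_m\|\le2\pi mf(\|y\|+|\beta_m|\|x\|)\le Cmf\|y\|$.

(iv) Sum (iii) over $m\le s_0/f$ and (ii) over $m>s_0/f$, with weights $m^{-2}$, and use $N^{-1}\le f$.
\end{proof}

Under A0, parts (i) and (ii) and equation \eqref{iso} show that
\begin{equation}\label{modevar}
\E|Z_m|^2=v_m+o(N),\qquad \|w_m\|^2=v_m+o(N),
\end{equation}
uniformly over any set of frequencies on which $\min|\Lambda_m|\to\infty$.

\subsection{Vanishing sampling fraction}

\begin{lemma}\label{small}
Under \textup{A0} and \textup{A1}, if $f\to0$, then $\Var Z=V+o(n)=W+o(n)$. If also $W/n\to\omega^2$, then $Z/\sqrt n\xrightarrow{d}\omega G$.
\end{lemma}

\begin{proof}
\emph{Step 1: the relevant frequencies.} For $\operatorname{Im}s\ge0$, let
\[
\lambda_N(s)=\frac1N\sum_k(1-e(sx_k)),\qquad b_N(s)=\frac1N\sum_ka_k(1-e(sx_k)).
\]
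Then $\Lambda_m=N\lambda_N(mf)$ and $B_m=Nb_N(mf)$. By A0, these functions are uniformly Lipschitz and satisfy
\begin{equation}\label{half}
|\lambda_N(s)+2\pi is|+|b_N(s)+2\pi i\mu s|\le C|s|^2,\qquad |b_N(s)|^2\le C\re\lambda_N(s).
\end{equation}
The last bound uses $|1-z|^2\le2\re(1-z)$ for $|z|\le1$.

It suffices to argue along subsequences on which $\mu\to\mu_0$ and $\lambda_N\to\lambda$, $b_N\to b$ locally uniformly. Since $\|x\|^2=O(N)$, we have $\lambda(s)=1-\E\,e(sX)$ for a random variable $X\ge0$ with mean one. Thus $\lambda$ has no zeros in the open half-plane, and its real zeros are isolated.

Let $\cK\subset(0,\infty)$ be a finite union of compact intervals containing no zero of $\lambda$. By Lemma \ref{modes}, each of $v_m$, $\E|Z_m|^2$ and $\|ad_m\|^2$ is at most $CN\min(m^2f^2,1)+C$. Therefore
\begin{equation}\label{outside}
\limsup\frac1n\sum_{m\ge1,\ mf\notin\cK}\frac{v_m+\E|Z_m|^2+\|ad_m\|^2}{m^2}\le C\int_{(0,\infty)\setminus\cK}\min(1,s^{-2})\,ds .
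\end{equation}
The right-hand side can be made arbitrarily small by the choice of $\cK$. For $mf\in\cK$ we eventually have $|\Lambda_m|\ge cN$, with $c=c(\cK)>0$, and $\sum_{mf\in\cK}m^{-2}=O(f)$. So \eqref{modevar} gives $\Var Z=V+o(n)$.

\emph{Step 2: the variance.} Let $\Phi(s)=b(s)^2/(s^2\lambda(s))$. By \eqref{outside} and convergence of Riemann sums on $\cK$,
\[
\frac1n\sum_{m\ge1}\frac1{\pi^2m^2}\re\frac{B_m^2}{1+\Lambda_m}\ \to\ \frac1{\pi^2}\int_0^\infty\re\Phi(s)\,ds .
\]
The function $\Phi$ is analytic in the open half-plane and continuous up to the real axis except at isolated points. By \eqref{half}, $|\Phi(s)|\le C|s|^{-2}$, and $s\Phi(s)\to-2\pi i\mu_0^2$ as $s\to0$. Apply Cauchy's theorem on $\{\operatorname{Im}s>\eta,\ |s|>r\}$ and let $\eta\downarrow0$. This shows that the integral of $\Phi$ over $\mathbb R\setminus[-r,r]$ tends to $\pi i(-2\pi i\mu_0^2)=2\pi^2\mu_0^2$ as $r\downarrow0$.

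Since $\Phi(-s)=\overline{\Phi(s)}$ for real $s$, the limit in the last display equals $\mu_0^2$. Also $\sum_kp_k^2a_k^2=f^2\|y\|^2=o(n)$. Hence \eqref{V} gives
\[
V=\sum_kp_ka_k^2-n\mu^2+o(n)=W+o(n).
\]
From now on we replace $a_k$ by $a_k-\mu$. This preserves $Z$, $W$, A0 and A1, and it gives $Z=\sum_ka_kI_k$ and $W=\sum_kp_ka_k^2$.

\emph{Step 3: conditioning.} Divide $(0,1)$ into $J=\lceil\sqrt{nN}\rceil$ equal intervals. Let $A_j$ be the set of units whose keys lie in the $j$th interval, and let $\cG$ be generated by $\xi,A_1,\dots,A_J$. Given $\cG$, the sums $T_j=\sum_{k\in A_j}a_kI_k$ are independent. We claim that
\begin{equation}\label{cond}
\|\E[Z\mid\cG]\|_2=o(\sqrt n).
\end{equation}
The variables $\E[Z_m\mid\cG]$ are orthogonal. By \eqref{outside}, it is enough to show that their second moments are $o(N)$, uniformly for $mf\in\cK$.

Redraw each key independently within its own interval, and mark the new quantities with a prime. Then
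\[
\E|\E[Z_m\mid\cG]|^2=\E[Z_m\overline{Z'_m}]\le4\sum_{k,l}|a_ka_l|\,|\E\,e(m(S_k-S'_l))| .
\]
Let $\nu=\nu(t,t')$ be the probability that exactly one of $\{\tau_1<t\}$ and $\{\tau'_1<t'\}$ occurs. Condition on the keys of units $k$ and $l$, with $\tau_k=t$ and $\tau'_l=t'$. Every other unit $h$ contributes an independent factor $\zeta$, which equals $1$ with probability $1-\nu$ and $e(\pm mp_h)$ otherwise. With $\zeta^*$ an independent copy,
\[
|\E\zeta|^2=1-\tfrac12\E|\zeta-\zeta^*|^2\le1-\nu(1-\nu)|d_{mh}|^2 .
\]
So the conditional mean has modulus at most $C\exp\{-\nu(1-\nu)\|d_m\|^2/2\}$.

If $t$ and $t'$ lie in different intervals, then $\nu=|t-t'|$. If they lie in the same interval, at relative positions $u,u'\in[0,1]$, then
\[
\nu=\frac{u+u'-2uu'}J\ge\frac{\min(u+u',\,2-u-u')}{2J}.
\]
In both cases $|t-j/J|+|t'-j/J|\le2\nu$ for some integer $j$. Also $\nu>1/2$ only in the first case. Thus $\{\min(\nu,1-\nu)\le\eta\}$ has area at most $CJ\eta^2$, and
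\[
\iint_{[0,1]^2}\exp\{-\nu(1-\nu)\|d_m\|^2/2\}\,dt\,dt'\le CJ\|d_m\|^{-4}.
\]
The density of $(\tau_k,\tau_l')$ is $1$ if $k\ne l$ and at most $J$ if $k=l$. Moreover $\|d_m\|^2\ge|\Lambda_m|^2/N\ge c^2N$. Hence
\[
\E|\E[Z_m\mid\cG]|^2\le C(N+J)\|a\|^2J\|d_m\|^{-4}=O(J)=o(N),
\]
which proves \eqref{cond}.

\emph{Step 4: the conditional variance.} By A0, A1 and the Cauchy--Schwarz inequality,
\begin{equation}\label{lind}
\sum_kp_ka_k^2\one\{|a_k|>\eta\sqrt n\}=f\sum_k|y_ka_k|\one\{|a_k|>\eta\sqrt n\}=o(n).
\end{equation}
Lemma \ref{modes}(iv) bounds the variance of $\sum_kI_ka_k^2\one\{|a_k|\le\eta\sqrt n\}$ by $C\eta^2n^2$. Since $\eta$ is arbitrary, we obtain the second-moment law of large numbers for the selected sample:
\begin{equation}\label{lln}
\E\Bigl|\sum_kI_ka_k^2-W\Bigr|=o(n).
\end{equation}

Let $P_j=\sum_{k\in A_j}p_k$. If $P_j\le1$, then at most one unit of $A_j$ is selected, so $T_j^2=\sum_{k\in A_j}I_ka_k^2$. Otherwise at most $2P_j$ units are selected. Conditioning on the keys, we get
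\[
\E\sum_{j:P_j>1}\Bigl(T_j^2+\sum_{k\in A_j}I_ka_k^2\Bigr)\le3\sum_kp_ka_k^2\Bigl(p_k+\frac nJ\Bigr)=o(n).
\]
With \eqref{lln}, this shows that $Q'=\sum_j\E[T_j^2\mid\cG]$ satisfies $\E|Q'-W|=o(n)$. With \eqref{lind}, it shows that $\E\sum_jT_j^2\one\{|T_j|>\eta\sqrt n\}=o(n)$.

Let $Q=\Var(Z\mid\cG)$. By \eqref{cond} and Steps 1 and 2, $\E Q=W+o(n)$. So the non-negative difference $Q'-Q=\sum_j\E[T_j\mid\cG]^2$ has mean $o(n)$. It follows that $Q/n\to\omega^2$ in probability, and that the conditionally centered variables $T_j/\sqrt n$ satisfy the conditional Lindeberg condition in probability. The Lindeberg--Feller theorem given $\cG$, together with \eqref{cond}, completes the proof.
\end{proof}

\subsection{Positive sampling fraction}

Fix a regular subsequence with $\lim f>0$. Then $n$ and $N$ have the same order, and A1 gives $\max_k|a_k|=o(\sqrt N)$. Write $Z=Z^{\rm free}+Z^{\rm res}$, where $Z^{\rm res}$ collects the terms of \eqref{four} with $m\in q\Z$. By Lemma \ref{modes}(ii), the terms with $|m|>m_0$ contribute at most $CN/m_0$ to either variance. We may therefore pass to the limit with finitely many frequencies at a time.

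When $q\ge1$, put
\[
\Xi_N(t)=q\xi-\lfloor q\xi\rfloor+\sum_k\delta_k\one\{\tau_k\le t\},
\]
so that $\Xi_N(t)=qS(t)$ modulo one. In the next lemma $\sigma=0$ is allowed in the formula for $\Xi$.

\begin{lemma}\label{free}
We have $Z^{\rm free}/\sqrt n\xrightarrow{d}\omega G$. If $q\ge1$, this holds jointly with convergence of the finite-dimensional distributions of $\Xi_N$ on $[0,1)$ to those of $\Xi$, with $G$ independent of $\Xi$.
\end{lemma}

\begin{proof}
\emph{Step 1: periodicity of the weights.} For free $m$, Lemma \ref{modes}(i) gives $\beta_m=o(\sqrt N)$, so $\max_k|w_{mk}|=o(\sqrt N)$. Let $m$ be free and $j\in q\Z$. Then $\|d_{m+j}-d_m\|=\|d_j\|=O(1)$. By \eqref{basic} and Lemma \ref{modes}(i),
\[
(1+\Lambda_{m+j})(\beta_{m+j}-\beta_m)=(B_{m+j}-B_m)-\beta_m(\Lambda_{m+j}-\Lambda_m)=O(\sqrt N).
\]
Since $m+j$ is free, $|\beta_{m+j}-\beta_m|\,\|d_{m+j}\|=o(\sqrt N)$. From
\[
w_{m+j}-w_m=(\beta_{m+j}-\beta_m)d_{m+j}+(\beta_m-a)(d_{m+j}-d_m)
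\]
we conclude that
\begin{equation}\label{per}
\|w_{m+j}-w_m\|=o(\sqrt N).
\end{equation}

\emph{Step 2: a martingale.} If $q=0$, fix $m_0$, let $r$ range over $0<|r|\le m_0$, and put $\tilde w_r=w_r$ and $\psi_r(u)=e(ru)/(2\pi ir)$. If $q\ge1$, let $r$ range over $1,\dots,q-1$, and put
\[
\tilde w_r=\tfrac12(w_r+w_{r-q}),\qquad \psi_r(u)=\frac1q\sum_{j=0}^{q-1}e(-rj/q)\,\psi(u+j/q).
\]
In this case the Fourier series of $\psi_r$ consists of the terms of $\psi$ with $m\equiv r\pmod q$. The slopes cancel, so $\psi_r$ is constant on $[0,1/q)$. Also $\psi_r(u+1/q)=e(r/q)\psi_r(u)$.

In both cases, $|\psi_r|$ is constant, and the functions $\psi_r$ and $\psi_r\bar\psi_{r'}$ with $r\ne r'$ have only free frequencies. Define
\[
\cN(t)=\frac1{\sqrt n}\sum_r\sum_k\tilde w_{rk}\int_0^t\psi_r(S(u-))\,dM_k(u).
\]
Conjugation permutes the terms in the sum over $r$, so $\cN$ is a real martingale. Its jumps tend to $0$ uniformly. By \eqref{iso}, \eqref{per} and Lemma \ref{modes}(ii), $\limsup\|Z^{\rm free}/\sqrt n-\cN(1)\|_2^2$ is zero if $q\ge1$, and is at most $C/m_0$ if $q=0$. The quadratic variation is
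\[
[\cN](t)=\frac1n\sum_{r,r'}\sum_k\tilde w_{rk}\overline{\tilde w_{r'k}}\,(\psi_r\bar\psi_{r'})(S_k)\,\one\{\tau_k\le t\}.
\]
The terms with $r\ne r'$ tend to $0$ by Lemma \ref{LLN}. The remaining terms are sums of independent small variables, and their total tends to $t\sum_r|\psi_r|^2\lim v_r/n$ by \eqref{modevar}.

If $q\ge1$, this limit is $t\omega^2$, by Parseval's identity and \eqref{per}. If $q=0$, it tends to $t\omega^2$ as $m_0\to\infty$. The martingale limit theorem proves the first assertion.

\emph{Step 3: independence.} Let $q\ge1$. Choose $K\to\infty$ so slowly that
\[
\sum_{k\le K}(\delta_k-\theta_k)^2\to0,\qquad \sum_r\sum_{k\le K}|\tilde w_{rk}|^2=o(N).
\]
Omit the terms with $k\le K$ from $\cN$; this changes none of the limits above. Let $\delta'_k=\delta_k\one\{k>K\}$. Then $\max_k|\delta_k'|\to0$ and $\|\delta'\|^2\to\sigma^2$.

Add $\tau_1,\dots,\tau_K$ to every $\mathcal F_t$, and fix $t_0<1$. The pair $(\cN(t),R_{\delta'}(t\wedge t_0))$ is a martingale in the enlarged filtration, and its jumps tend to $0$ uniformly. For $t\le t_0$,
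\[
[R_{\delta'}](t)=\sum_k\frac{(\delta'_k)^2\one\{\tau_k\le t\}}{(1-\tau_k)^2}\to\frac{\sigma^2t}{1-t},
\]
while Lemma \ref{LLN} gives
\[
[\cN,R_{\delta'}](t)=-\sum_r\sum_k\frac{\tilde w_{rk}\delta'_k}{\sqrt n}\,\frac{\one\{\tau_k\le t\}}{1-\tau_k}\,\psi_r(S_k)\to0 .
\]
So $\cN(1)$ and $-(1-t)R_{\delta'}(t)$ converge jointly to $\omega G$ and an independent $\sigma B^\circ(t)$. The hypotheses of the martingale limit theorem remain true after conditioning on any events in $\mathcal F_0$ with probabilities bounded away from zero. The pair is therefore asymptotically independent of $\mathcal F_0$. Finally,
\[
\Xi_N(t)=\Bigl[q\xi-\lfloor q\xi\rfloor+t\sum_k\delta_k+\sum_{k\le K}\delta_k(\one\{\tau_k\le t\}-t)\Bigr]-(1-t)R_{\delta'}(t).
\]
The bracket is $\mathcal F_0$-measurable, and its finite-dimensional distributions converge to those of $\Xi-\sigma B^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
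If $f\to0$, then $q=0$ and Lemma \ref{small} applies. Suppose that $\lim f>0$. By \eqref{modevar}, $\Var Z^{\rm free}/n\to\omega^2$. Together with Lemma \ref{free}, this settles the case $q=0$.

Let $q\ge1$ and $m=jq\ne0$. Then $d_{mk}=-2\pi ij\delta_k+O(j^2\delta_k^2)$, so
\begin{equation}\label{Bres}
B_m/\sqrt n\to-2\pi im\rho .
\end{equation}
Since $\|ad_m\|\le\max_k|a_k|\,\|d_m\|=o(\sqrt N)$, Lemma \ref{L1} gives
\begin{equation}\label{res}
\frac{Z_m}{2\pi im\sqrt n}-\rho\int_0^1e(j\Xi_N(t))\,dt\to0\quad\text{in }L_2 .
\end{equation}
If $\rho=0$, it follows that $Z^{\rm res}/\sqrt n\to0$ in $L_2$, and that $v_m=o(N)$ for $m\in q\Z$. This proves the first assertion.

Now let $\rho\ne0$. For each fixed $K$,
\[
\Bigl|\sum_ka_k\delta_k\Bigr|\le o(\sqrt N)+\|a\|\Bigl(\sum_{k>K}\delta_k^2\Bigr)^{1/2},
\]
so $\sigma>0$. Put $c_j=\int_0^1e(j\Xi(t))\,dt$. These variables are orthogonal because $U_0$ is uniform. The Brownian bridge gives, for $j\ne0$,
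\[
\E|c_j|^2\le\iint_{[0,1]^2}\exp\{-2\pi^2j^2\sigma^2|t-u|(1-|t-u|)\}\,dt\,du=O(j^{-2}).
\]
Thus $L=1+\sum_{j\ne0}c_j$ converges in $L_2$.

By Lemma \ref{free}, Fubini's theorem and bounded convergence, for all real $u$ and all integers $j_1,\dots,j_l$,
\[
\E\Bigl[\exp(iuZ^{\rm free}/\sqrt n)\prod_{h=1}^l\int_0^1e(j_h\Xi_N(t))\,dt\Bigr]\to e^{-u^2\omega^2/2}\,\E\prod_{h=1}^lc_{j_h}.
\]
The integrals are bounded, so they converge in law to the $c_j$, jointly with $Z^{\rm free}/\sqrt n$ and with convergence of moments. Equation \eqref{res} and the uniform bound on high frequencies now give the stated limits of the law and of the variance.

It remains to show that the limit is not normal. The Fej\'er means of $\sum_jc_j$ are non-negative, so $L\ge0$. Given $\Xi_0=\Xi-\sigma B^\circ$, the variable $c_1$ is a continuous function of the path of $B^\circ$. The support of that path consists of all continuous $h$ with $h(0)=h(1)=0$. If $c_1$ vanished on this support, differentiation at the zero path would give $\int_0^1e(\Xi_0)h\,dt=0$ for all such $h$, which is impossible. Hence $\Var L\ge\E|c_1|^2>0$.

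Thus $L$ is neither constant nor normal. By Cram\'er's theorem \cite{Cramer}, a sum of two independent variables is normal or constant only if each of them is. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Boundedness in $L_2$ is Lemma \ref{modes}(iv). By \eqref{Bres}, A2 holds if and only if $\rho=0$ along every regular subsequence. Every subsequence contains a regular one, so Theorem \ref{T2} gives the equivalence, the variance formula and the standardized limit. The last assertion follows from \eqref{low} and Lemma \ref{small}.
\end{proof}

\section{Proofs of Corollaries \ref{C1} and \ref{C2}}

\subsection{Proof of Corollary \ref{C1}}

\begin{proof}
Suppose that $\liminf\min_kp_k>0$, and let $a^*=\max_k|a_k|=o(\sqrt N)$. Apply Lemma \ref{modes}(iv) to the real and imaginary parts of $a_kd_{mk}/p_k$. Uniformly in $m$, this gives $\E|\hat B_m-B_m|^2=O((a^*)^2|\Lambda_m|)$. Since $|B_m|^2\le2\|a\|^2|\Lambda_m|$,
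\[
\sup_m\frac{\E|\hat B_m^2-B_m^2|}{|1+\Lambda_m|}=O(a^*\|a\|)=o(N).
\]
The first sum in $\hat V$ is unbiased for $\sum_kp_k(1-p_k)a_k^2$. By the same lemma its variance is $O(\sum_ka_k^4)=o(N^2)$. Hence $\E|\hat V-V|=o(n)$.

If $f\to0$, write $\hat W=\sum_kI_k(a_k-\mu)^2-Z^2/n$. Then \eqref{lln} gives $\E|\hat W-W|=o(n)$. In both cases the result follows from Theorem \ref{T1} and Slutsky's lemma.
\end{proof}

\subsection{Proof of Corollary \ref{C2}}

\begin{proof}
We first follow the subdivision argument of Bonn\'ery \emph{et al.} \cite{BBC}. The partial sums $n^{-1}\sum_{k\le j}I_k$ and $n^{-1}\sum_{k\le j}p_k$ are non-decreasing in $j$, and the second has steps of at most $1/n$. By Lemma \ref{modes}(iv), their difference has second moment at most $C/n$. Choose at most $K+1$ indices, including $0$ and $N$, such that the second sum increases by at most $1/K+1/n$ between neighbors. Then
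\[
\E\sup_u|F(u)-F_s(u)|^2\le CK/n+2(1/K+1/n)^2 .
\]
Let $n\to\infty$ and then $K\to\infty$.

For tightness we use a forward and backward decomposition, as in Lyons and Zheng \cite{LZ}. For any real vector $a$ we may assume $\sum_ka_k=0$, since centering leaves $Z$ unchanged and does not increase $\|a\|$. We have
\[
Z=\sum_ka_k\psi(S_k+p_k)-\sum_ka_k\psi(S_k).
\]
By Lemma \ref{L1}, the second sum has $L_4$ norm at most $C\|a\|$. Replacing $\xi$ by $1-\xi$ and every $\tau_k$ by $1-\tau_k$ preserves their joint law and turns $S_k$ into $n+1-S_k-p_k$. Since $\psi$ is odd almost everywhere, the first sum obeys the same bound. Thus $\|Z\|_4\le C\|a\|$.

If $\liminf f>0$, it follows that $\E|\mathbb G(t)-\mathbb G(u)|^4=O(|t-u|^2)$, uniformly over multiples $t,u$ of $1/N$. By Kolmogorov's criterion, the linear interpolation of $\mathbb G$ is tight in $C[0,1]$. It differs from $\mathbb G$ by at most $n^{-1/2}$. Finally, any fixed linear combination of values of $\mathbb G$ has the form $Z/\sqrt n$ with bounded $a_k$. If $|\Lambda_m|\to\infty$ for all $m\ge1$, Theorem \ref{T1} shows that its limits are normal.
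\end{proof}

\begin{thebibliography}{99}

\bibitem{Berger} Berger, Y.G. (1998). Rate of convergence to normal distribution for the Horvitz--Thompson estimator. \emph{J. Statist. Plann. Inference} \textbf{67} 209--226.

\bibitem{BLR} Boistard, H., Lopuha\"a, H.P. and Ruiz-Gazen, A. (2017). Functional central limit theorems for single-stage sampling designs. \emph{Ann. Statist.} \textbf{45} 1728--1758.

\bibitem{BBC} Bonn\'ery, D., Breidt, F.J. and Coquet, F. (2012). Uniform convergence of the empirical cumulative distribution function under informative selection from a finite population. \emph{Bernoulli} \textbf{18} 1361--1385.

\bibitem{BD} Brewer, K.R.W. and Donadio, M.E. (2003). The high entropy variance of the Horvitz--Thompson estimator. \emph{Survey Methodology} \textbf{29} 189--196.

\bibitem{Chen} Chen, J. (2026). Low-order inclusion probabilities do not determine asymptotic normality. arXiv:2610.09168.

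\bibitem{Connor} Connor, W.S. (1966). An exact formula for the probability that two specified sampling units will occur in a sample drawn with unequal probabilities and without replacement. \emph{J. Amer. Statist. Assoc.} \textbf{61} 384--390.

\bibitem{Cramer} Cram\'er, H. (1936). \"Uber eine Eigenschaft der normalen Verteilungsfunktion. \emph{Math. Z.} \textbf{41} 405--414.

\bibitem{EK} Ethier, S.N. and Kurtz, T.G. (1986). \emph{Markov Processes: Characterization and Convergence}. New York: Wiley.

\bibitem{GK} Goodman, R. and Kish, L. (1950). Controlled selection---a technique in probability sampling. \emph{J. Amer. Statist. Assoc.} \textbf{45} 350--372.

\bibitem{GL} Gordin, M.I. and Lif\v{s}ic, B.A. (1978). The central limit theorem for stationary Markov processes. \emph{Dokl. Akad. Nauk SSSR} \textbf{239} 766--767.

\bibitem{H60} H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{5} 361--374.

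\bibitem{H64} H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.} \textbf{35} 1491--1523.

\bibitem{HR} Hartley, H.O. and Rao, J.N.K. (1962). Sampling with unequal probabilities and without replacement. \emph{Ann. Math. Statist.} \textbf{33} 350--374.

\bibitem{Kal} Kallenberg, O. (1973). Canonical representations and convergence criteria for processes with interchangeable increments. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{27} 23--36.

\bibitem{Kn} Knottnerus, P. (2011). On the efficiency of randomized probability proportional to size sampling. \emph{Survey Methodology} \textbf{37} 95--102.

\bibitem{LZ} Lyons, T.J. and Zheng, W.A. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} \textbf{157--158} 249--271.

\bibitem{Madow} Madow, W.G. (1949). On the theory of systematic sampling, II. \emph{Ann. Math. Statist.} \textbf{20} 333--354.

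\bibitem{R72} Ros\'en, B. (1972). Asymptotic theory for successive sampling with varying probabilities without replacement, I. \emph{Ann. Math. Statist.} \textbf{43} 373--397.

\bibitem{R97} Ros\'en, B. (1997). Asymptotic theory for order sampling. \emph{J. Statist. Plann. Inference} \textbf{62} 135--158.

\end{thebibliography}
\end{document}
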